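\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cent}{Cent}
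\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A short computation of the $E$-series of character varieties
of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letellier and Rodriguez-Villegas determined the $E$-series of two
families of $\GL_n$-character stacks of a compact non-orientable
surface: (A) local systems on the closed surface, and (B)
anti-invariant local systems on its punctured orientation cover, with
generic semisimple monodromies. We give short proofs of both formulas.
In each case the number of points over $\F_q$ is a coefficient of a
product over Frobenius orbits, and we write the ordinary logarithm of
this product as a sum over fixed points. In case (A) the sum is
evaluated by counting the solutions of $\theta^{q^m\pm1}=1$, and in
case (B) by the orthogonality of the characters of $\F_{q^m}^\times$.
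The orbit counts and M\"obius inversions of the known proofs are not
needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be an odd prime power and let $t$ be an indeterminate. We work
over $\overline{\F}_q$; for the complex numbers see
Remark~\ref{complex}.

Fix $r\geq1$ and write $\varrho=r-2$. If $\Sigma$ is the sphere with
$r$ cross-caps, the complement of $k$ points in $\Sigma$ has
fundamental group
$$
\left\langle a_1,\dots,a_r,x_1,\dots,x_k \mid
a_1^2\cdots a_r^2\,x_1\cdots x_k=1\right\rangle .
$$
Let $\varepsilon$ be either the identity automorphism $1$ of $\GL_n$ or
the automorphism $\sigma$ that sends a matrix to its inverse transpose.
Given conjugacy classes $\calC=(C_1,\dots,C_k)$, form the stack
$$
\calM^\varepsilon_\calC:=\Big[\Big\{(A,X)\in\GL_n^r\times\prod_iC_i
\;\Big|\;A_1\varepsilon(A_1)\cdots A_r\varepsilon(A_r)\,X_1\cdots X_k=1
\Big\}\Big/\GL_n\Big],
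$$
where $g$ acts by $A_j\mapsto gA_j\varepsilon(g)^{-1}$ and
$X_i\mapsto gX_ig^{-1}$. Letellier and Rodriguez-Villegas~\cite{LRV}
found its $E$-series (defined in \S\ref{Eseries}) in two situations:

\medskip
(A) $\varepsilon=1$ and $k=0$;

(B) $\varepsilon=\sigma$, $k\geq1$, and $\calC$ is a generic tuple of
semisimple classes.
\medskip

The purpose of this paper is to derive both results, in full, from one
elementary identity (Lemma~\ref{euler}). As in~\cite{LRV}, we start
from the classical character theory of $\GL_n(\F_q)$, including the
values of its Frobenius--Schur indicators, and from the basic
properties of $\ell$-adic cohomology. These facts are stated where they
are used. No result of~\cite{LRV} or~\cite{HLRV} is assumed.

A stack over $\F_q$ is said to have \emph{rational count} (respectively
\emph{polynomial count}) if for some $Q\in\Q(t)$ (respectively
$Q\in\Q[t]$) it has $Q(q^s)$ points over $\F_{q^s}$ for all $s\geq1$.
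We write $[T^n]f$ or $[\x^\nu]f$ for a coefficient of a series $f$. The
operators $\Log$ and $\Exp$ are recalled in \S\ref{logexp}.

\subsection{The $E$-series in case (A)}

Denote the stack by $\calM_{\varrho,n}$ and put
$$
M_\varrho(q,T):=1+\sum_{n\geq1}q^{-\varrho\binom n2}\,
|\calM_{\varrho,n}(\F_q)|\,T^n .
$$
Let $\calP$ be the set of partitions. For $\lambda\in\calP$ put
$n(\lambda)=\sum_i(i-1)\lambda_i$ and
$$
D_\lambda(t):=t^{-n(\lambda)}\prod(t^{h}-1),
$$
the product being over the hook lengths $h$ of $\lambda$. For any
integer $\varrho$ define $Z_\varrho$, $V_{\varrho,n}$ and
$V_{\varrho,n,2}$ by
\begin{gather*}
Z_\varrho(t,T):=\sum_{\lambda\in\calP}D_\lambda(t)^\varrho\,T^{|\lambda|},
\qquad
\sum_{n\geq1}V_{\varrho,n}(t)\,T^n:=\Log Z_\varrho(t,T),\\
V_{\varrho,n,2}(t):=\sum_{j\geq0,\ 2^j\mid n}2^{-j}\,
V_{\varrho,n/2^j}\big(t^{2^j}\big).
\end{gather*}
Finally let
\begin{equation}\label{W}
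W_{\varrho,n}(t):=2V_{\varrho,n}(t)+(t-2)V_{2\varrho,n/2}(t)
+\tfrac12(t-1)\big(V_{\varrho,n/2,2}(t^2)-V_{2\varrho,n/2,2}(t)\big),
\end{equation}
where the terms with index $n/2$ are omitted for odd $n$, and let
$W(t,T):=\sum_{n\geq1}W_{\varrho,n}(t)\,T^n$. The following is proved
in \S\ref{proofA}.

\begin{theorem}[Letellier--Rodriguez-Villegas]\label{thmA}
(i) For every $r\geq1$ the stack $\calM_{\varrho,n}$ has rational
count. For $r\geq2$ it has polynomial count.

(ii) For every odd prime power $q$,
$$
M_\varrho(q,T)=\Exp W(t,T)\,\big|_{t=q}.
$$

(iii) We have
$$
E(\calM_{\varrho,n};t)=t^{\varrho\binom n2}\,[T^n]\Exp W(t,T).
$$
\end{theorem}

\begin{remark}
(i) The only earlier proof that we know is that of~\cite{LRV}. Ours
shares its first step, which expresses $M_\varrho$ as an infinite
product. For $\varrho=-1$ this product already appears in the work of
Fulman and Vinroot~\cite[\S3]{FV}, who evaluate it by Schur function
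identities special to that exponent and by the product formulas
of~\cite[Lemma 1.3.17]{FNP}.

(ii) In~\cite[\S\S3.2--3.3]{LRV} the exponents in the product are found
by M\"obius inversion, and the $\Log$ of each of three subproducts is
then computed through nested divisor sums. This is the part that we
replace. We take the ordinary logarithm of the whole product. The
coefficients $2$, $q-2$ and $\frac12(q-1)$ of~\eqref{W} then appear
directly as numbers of fixed points, and $V_{\varrho,n,2}$ appears
because only the odd powers of a transposition are non-trivial.

(iii) To pass from point counts to $E$-series, \cite[\S2.2]{LRV} uses a
spectral sequence and the cohomology of the classifying stack. We use
only the long exact sequence of an open substack.
\end{remark}

\subsection{The $E$-series in case (B)}\label{introB}

Denote the stack by $\calM_\calC$. Let $\xi_{i1},\xi_{i2},\dots$ be the
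distinct eigenvalues of $C_i$, with multiplicities
$\mu^i=(\mu^i_1\geq\mu^i_2\geq\cdots)$, and put
$\mu=(\mu^1,\dots,\mu^k)$. We take $\F_q$ large enough to contain all
the $\xi_{ij}$. For an array $\nu=(\nu^i_j)$ of non-negative integers
with the same index set as $\mu$, write
$\xi^\nu=\prod_{i,j}\xi_{ij}^{\nu^i_j}$ and $|\nu^i|=\sum_j\nu^i_j$.
The tuple $\calC$ is \emph{generic} if $\xi^\mu=1$, while
$\xi^\nu\neq1$ whenever $\nu\leq\mu$ entrywise and
$0<|\nu^1|=\dots=|\nu^k|<n$.

Take sets of variables $\x_i=(x_{i1},x_{i2},\dots)$ for $i=1,\dots,k$,
and let $\tilde H_\lambda$ be the modified Macdonald function. The
Cauchy function of~\cite{HLRV,LRV} is
$$
\Omega(z,w):=\sum_{\lambda\in\calP}\calH_{r,\lambda}(z,w)
\prod_{i=1}^k\tilde H_\lambda(\x_i;z^2,w^2),\qquad
\calH_{r,\lambda}:=\prod\frac{(z^{2a+1}-w^{2l+1})^r}
{(z^{2a+2}-w^{2l})(z^{2a}-w^{2l+2})},
$$
where $a$ and $l$ are the arm and leg lengths of the boxes of
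$\lambda$. Put
$$
\HH_\mu(z,w):=(z^2-1)(1-w^2)\,[\x^\mu]\Log\Omega(z,w),\qquad
d_\mu:=n^2(\varrho+k)+2-\sum_{i,j}(\mu^i_j)^2 .
$$
Taking the coefficient of $\x^\mu$ is the same as pairing with the
complete symmetric function $h_\mu$, as is done in~\cite{LRV}. The
following is proved in \S\ref{proofB}.

\begin{theorem}[Letellier--Rodriguez-Villegas]\label{thmB}
If $\calC$ is generic, then $\calM_\calC$ has rational count, and its
counting function is
$$
E(\calM_\calC;t)=\frac{t^{d_\mu/2}}{t-1}\,
\HH_\mu\Big(\sqrt t,\frac1{\sqrt t}\Big).
$$
\end{theorem}

\begin{remark}
(i) For the character sum behind this theorem, \cite{LRV} refers to the
orientable case~\cite{HLRV}. There the characters are sorted by type,
each type is summed by M\"obius inversion, and the result is matched
with an expansion of $\Log$ indexed by types. We instead take the
logarithm before summing over the characters of $\F_{q^m}^\times$, as
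in Dirichlet's proof of his theorem on primes. Orthogonality then
suffices.

(ii) Genericity enters only at the end, so we also obtain a formula for
arbitrary semisimple classes (Proposition~\ref{general}). For even $r$
this is the formula that Scognamiglio~\cite{Sc} proved for orientable
surfaces by means of multiplicative quiver stacks and multitypes.
\end{remark}

\section{Preliminaries}

\subsection{Log, Exp and products over orbits}\label{logexp}

Consider power series in variables $T$ or $\x$ whose coefficients are
rational functions of $t$ (or of $\sqrt t$, or of $z,w$). Let $\psi_e$
raise every variable, including those in the coefficients, to the power
$e$. If $f$ has constant term $1$, then $\Log f$ is the series
determined, degree by degree, by
\begin{equation}\label{defLog}
\log f=\sum_{e\geq1}\frac1e\,\psi_e(\Log f).
\end{equation}
The inverse of $\Log$ is $\Exp g=\exp\sum_{e\geq1}\psi_e(g)/e$. The
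rational functions of $t$ that occur in our series have poles only at
$0$ and at roots of unity, so they can be evaluated at powers of $q$.

The next lemma is the familiar passage from the Euler product of a zeta
function to its exponential form. When the factors depend only on the
size of the orbit it is the mechanism of~\cite{RV}; see also~\cite{Mo}.

\begin{lemma}\label{euler}
Let $F$ be a permutation of a set $Y$ such that all orbits and all the
fixed sets $Y^{F^m}$, $m\geq1$, are finite. For each $y\in Y^{F^m}$ let
$u_m(y)$ be a complex power series with no terms of degree less than
$m$. Suppose that to each orbit $\gamma$ is attached a series
$f_\gamma$ with constant term $1$ such that
\begin{equation}\label{local}
\log f_\gamma=\sum_{e\geq1}\frac1e\,u_{e|\gamma|}(y)
\qquad\text{for all }y\in\gamma .
\end{equation}
Then
$$
\log\prod_\gamma f_\gamma=\sum_{m\geq1}\frac1m\sum_{y\in Y^{F^m}}u_m(y).
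$$
\end{lemma}

\begin{proof}
Average~\eqref{local} over $y\in\gamma$, put $m=e|\gamma|$, and sum
over $\gamma$. The set $Y^{F^m}$ is the union of the orbits whose size
divides $m$, and in each degree only finitely many terms contribute.
\end{proof}

\subsection{$E$-series of quotient stacks}\label{Eseries}

For an algebraic stack $\fX$ of finite type over $\F_q$, let
$H^i_c(\fX)$ be its compactly supported $\ell$-adic cohomology over
$\overline\F_q$. We use the following standard properties~\cite{LO}.
These spaces are finite-dimensional and vanish for large $i$. An open
substack and its complement give a long exact sequence. The total space
of a vector bundle of rank $d$ on $\fX$ has $i$-th cohomology
$H_c^{i-2d}(\fX)(-d)$.

Call $\fX$ \emph{admissible} if each $H^i_c(\fX)$ is mixed of Frobenius
weights $\leq i$. Separated schemes of finite type are admissible
by~\cite[3.3.4]{De}. For admissible $\fX$ each weight occurs in only
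finitely many degrees, so that the \emph{$E$-series}
$$
E(\fX;t):=\sum_{i,m}(-1)^i\dim\Gr^W_mH^i_c(\fX)\;t^{m/2}
\ \in\ \Z((t^{-1/2}))
$$
is well defined. We identify a rational function with its expansion at
$t=\infty$.

\begin{lemma}\label{integer}
If $Q\in\Q(t)$ and $Q(q^s)\in\Z$ for all $s\geq1$, then $Q\in\Q[t]$.
\end{lemma}

\begin{proof}
Write $Q=P+Q_0$ with $P\in\Q[t]$ and $Q_0(\infty)=0$. The numbers
$Q_0(q^s)$ have bounded denominators and tend to $0$. Hence they
eventually vanish, and $Q_0=0$.
\end{proof}

\begin{proposition}\label{count}
Let $\GL_n$ act on a separated scheme $X$ of finite type over $\F_q$.
Then $[X/\GL_n]$ is admissible. If it has rational count with counting
function $Q$, then $E([X/\GL_n];t)=Q(t)$.
\end{proposition}

\begin{proof}
Let $U_j$ be the variety of $j$-tuples of linearly independent vectors
in $\mathbb A^n$, and put $\fX_j=[(X\times U_j)/\GL_n]$. Then
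$\fX_0=[X/\GL_n]$ and $\fX_n\simeq X$. For $j<n$, the stack $\fX_{j+1}$
is the complement of a subbundle of rank $j$ in a vector bundle of rank
$n$ on $\fX_j$. This gives an exact sequence
$$
\cdots\to H^i_c(\fX_{j+1})\to H_c^{i-2n}(\fX_j)(-n)\to
H_c^{i-2j}(\fX_j)(-j)\to\cdots .
$$
Suppose that $\fX_{j+1}$ is admissible. Since $i-2j>i-2n$, descending
induction on $i$ shows that the middle term has weights $\leq i$. So
$\fX_j$ is admissible, and $E(\fX_{j+1};t)=(t^n-t^j)E(\fX_j;t)$.
Therefore
$$
E(X;t)=N(t)\,E(\fX_0;t),\qquad N(t):=\prod_{j=0}^{n-1}(t^n-t^j).
$$

By Lang's theorem $|X(\F_{q^s})|=N(q^s)Q(q^s)$, so $NQ$ is a polynomial
$\sum_jc_jt^j$ by Lemma~\ref{integer}. Let $m_\omega$ be the
alternating sum of the multiplicities of $\omega$ as a Frobenius
eigenvalue on the spaces $H^i_c(X)$. Grothendieck's trace formula reads
$\sum_\omega m_\omega\omega^s=\sum_jc_jq^{js}$ for all $s\geq1$.
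Geometric progressions with distinct non-zero ratios are linearly
independent. Thus $m_{q^j}=c_j$, all other $m_\omega$ vanish, and
$E(X;t)=N(t)Q(t)$.
\end{proof}

The first half of this proof is the usual computation of the class of a
$\GL_n$-torsor in the Grothendieck ring of stacks (compare~\cite{Ek}).
The second half is the argument behind Katz's
theorem~\cite[Appendix]{HRV}, and is also found in~\cite{LRV}.

\begin{remark}\label{complex}
Theorems~\ref{thmA}(iii) and~\ref{thmB} also hold over $\CC$, with the
weights of mixed Hodge theory. The first half of the proof above is
unchanged. The second half is replaced by Katz's theorem: if $X$ has a
model over a finitely generated subring of $\CC$ whose specializations
to finite fields are all counted by one polynomial $P$, then
$E(X;t)=P(t)$. In case (A) use the ring $\Z[\frac12]$. In case (B) also
adjoin the $\xi_{ij}^{\pm1}$ and the inverses of the non-zero numbers
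among $\xi_{ij}-\xi_{ij'}$ and $\xi^\nu-1$, $\nu\leq\mu$. Every
specialization is then generic with multiplicities $\mu$.
\end{remark}

\subsection{Mass formula}

Write $G_n=\GL_n(\F_q)$. Let $I_\sigma$ be the set of its irreducible
complex characters and $I_1$ the subset of real-valued ones. For
$\varepsilon\in\{1,\sigma\}$ and $g\in G_n$ we have
\begin{equation}\label{indicator}
|\{A\in G_n\mid A\,\varepsilon(A)=g\}|=\sum_{\chi\in I_\varepsilon}\chi(g).
\end{equation}
For $\varepsilon=1$ this is the formula of Frobenius and
Schur~\cite{FS}, since every real-valued irreducible character of $G_n$
has indicator $+1$ (a result of Ohmori; see~\cite[Proposition 12.6]{Ze}
or~\cite[\S3]{FV}). For $\varepsilon=\sigma$ it is due to
Gow~\cite[Theorem 3]{Go}. The following consequence is also the
starting point of~\cite{LRV}.

\begin{proposition}\label{mass}
Let $k\geq0$ and let $C_i$ be the class of $g_i\in G_n$, with
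centralizer $\Cent(g_i)\subseteq G_n$. Then
$$
|\calM^\varepsilon_\calC(\F_q)|=\sum_{\chi\in I_\varepsilon}
\left(\frac{|G_n|}{\chi(1)}\right)^{\varrho+k}
\prod_{i=1}^k\frac{\chi(g_i)}{|\Cent(g_i)|}.
$$
\end{proposition}

\begin{proof}
Let $e_\chi=\frac{\chi(1)}{|G_n|}\sum_g\overline{\chi(g)}\,g$ be the
primitive central idempotents of $\CC[G_n]$. We have
$$
\sum_{A\in G_n}A\,\varepsilon(A)=\sum_{\chi\in I_\varepsilon}
\frac{|G_n|}{\chi(1)}\,e_\chi,\qquad
\sum_{X\in C_i(\F_q)}X=\sum_\chi\frac{|G_n|}{\chi(1)}\,
\frac{\chi(g_i)}{|\Cent(g_i)|}\,e_\chi ,
$$
the first by~\eqref{indicator}, as $I_\varepsilon$ is stable under
complex conjugation. Multiply the $r$-th power of the first element by
the $k$ class sums, take the coefficient of $1\in G_n$, and divide by
$|G_n|$. The coefficient of $1$ in $e_\chi$ is $\chi(1)^2/|G_n|$, which
gives the formula.
\end{proof}

\subsection{Characters of $\GL_n(\F_q)$}\label{green}

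Let $\Theta$ be the direct limit of the cyclic groups
$\Theta_m=\Hom(\F_{q^m}^\times,\CC^\times)$ under the injections dual
to the norm maps. For $N$ prime to $q$, the equation $\theta^N=1$ has
exactly $N$ solutions in $\Theta$. The Frobenius $F(\theta)=\theta^q$
permutes $\Theta$, and $\Theta^{F^m}=\Theta_m$.

A \emph{coloring} is an $F$-invariant map $\Lambda:\Theta\to\calP$ of
finite size $|\Lambda|:=\sum_\theta|\Lambda(\theta)|$. By
Green~\cite{Gr}, the irreducible characters $\chi_\Lambda$ of $G_n$ are
indexed by the colorings of size $n$, and
\begin{equation}\label{degree}
\frac{|G_n|}{\chi_\Lambda(1)}=q^{\binom n2}
\prod_{\gamma\in\Theta/F}D_{\Lambda(\gamma)}\big(q^{|\gamma|}\big).
\end{equation}
See~\cite[IV, (6.7), (6.8)]{Ma}, where the partitions are the
transposes of ours. The complex conjugate of $\chi_\Lambda$ is indexed
by $\theta\mapsto\Lambda(\theta^{-1})$, as one sees from the
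construction recalled in \S\ref{values}. So $\chi_\Lambda$ is
real-valued if and only if $\Lambda(\theta)=\Lambda(\theta^{-1})$ for
all $\theta$.

\section{Closed non-orientable surfaces}

\subsection{Fixed points and an infinite product}

Let $Y$ be the set of subsets $\{\theta,\theta^{-1}\}$ of $\Theta$,
with the induced action of $F$. A point $y\in Y^{F^m}$ is of one of
three kinds with respect to $F^m$.

\begin{center}
\begin{tabular}{c|l|c}
kind & description & number\\
\hline
(a) & $y$ has one element & $2$\\
(b) & $y$ has two elements, both fixed by $F^m$ & $(q^m-3)/2$\\
(c) & $y$ has two elements, exchanged by $F^m$ & $(q^m-1)/2$
\end{tabular}
\end{center}

\noindent
Indeed, the equations $\theta^{q^m}=\theta$ and
$\theta^{q^m}=\theta^{-1}$ have $q^m-1$ and $q^m+1$ solutions. In each
case two of the solutions satisfy $\theta^2=1$, and the others fall
into pairs.

The real-valued irreducible characters of all the groups $G_n$ are
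obtained by choosing a partition for each $F$-orbit $\gamma\subset Y$,
with only finitely many non-empty. Let $d=|\gamma|$. The points of
$\gamma$ are all of the same kind with respect to $F^d$, which we call
the kind of $\gamma$. The preimage of $\gamma$ in $\Theta$ is one fixed
point for kind (a), two $F$-orbits of size $d$ for kind (b), and one
$F$-orbit of size $2d$ for kind (c). Hence Proposition~\ref{mass}
and~\eqref{degree} give
\begin{equation}\label{product}
M_\varrho(q,T)=\prod_{\gamma\in Y/F}f_\gamma,\qquad
f_\gamma=\begin{cases}
Z_\varrho(q,T)&\text{for kind (a)},\\
Z_{2\varrho}(q^d,T^{2d})&\text{for kind (b)},\\
Z_\varrho(q^{2d},T^{2d})&\text{for kind (c)}.
\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thmA}}\label{proofA}

Put
$$
\alpha=\Log Z_\varrho(t,T),\qquad
\beta=\Log Z_{2\varrho}(t,T^2),\qquad
\delta=\sum_{j\geq0}2^{-j}\,\psi_{2^j}(\psi_2\alpha-\beta).
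$$
Then $\beta=\sum_nV_{2\varrho,n}(t)T^{2n}$ and
$\delta=\sum_n\big(V_{\varrho,n,2}(t^2)-V_{2\varrho,n,2}(t)\big)T^{2n}$,
so the definition~\eqref{W} says that
\begin{equation}\label{Wseries}
W=2\alpha+\frac{t-3}2\,\beta+\frac{t-1}2\,(\beta+\delta).
\end{equation}
Every positive integer is uniquely an odd number times a power of $2$.
Therefore
\begin{equation}\label{odd}
\log Z_\varrho(t^2,T^2)=\sum_{e\geq1}\frac{\psi_e(\psi_2\alpha)}e
=\sum_{e\geq1}\frac{\psi_e\beta}e+\sum_{e\text{ odd}}\frac{\psi_e\delta}e .
\end{equation}

For $y\in Y^{F^m}$ of kind (a), (b) or (c) with respect to $F^m$, let
$u_m(y)$ be the value at $(q^m,T^m)$ of $\alpha$, $\beta$ or
$\beta+\delta$ respectively. The factors in~\eqref{product}
satisfy~\eqref{local}. For orbits of kinds (a) and (b) this is the
definition~\eqref{defLog} of $\Log$. For an orbit of kind (c) and size
$d$ it is~\eqref{odd} evaluated at $(q^d,T^d)$, because $F^{de}$
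exchanges the two elements of $y$ when $e$ is odd and fixes them when
$e$ is even.

Now apply Lemma~\ref{euler}. The numbers in the table are the
coefficients of~\eqref{Wseries} at $t=q^m$, so
$$
\log M_\varrho(q,T)=\sum_{m\geq1}\frac1m\sum_{y\in Y^{F^m}}u_m(y)
=\sum_{m\geq1}\frac1m\,W(q^m,T^m).
$$
This is (ii). Applied to the powers of $q$, it shows that
$\calM_{\varrho,n}$ has rational count, with counting function
$t^{\varrho\binom n2}[T^n]\Exp W$. Proposition~\ref{count} then gives
(iii). If $\varrho\geq0$, the counts are integers by
Proposition~\ref{mass}, since $\chi(1)$ divides $|G_n|$. So
Lemma~\ref{integer} completes the proof of (i). \qed

\section{The orientation cover}

\subsection{Character values at split semisimple elements}\label{values}

For $\theta\in\Theta_m$ and $\xi\in\F_{q^m}^\times$, write
$\langle\theta,\xi\rangle_m$ for the value of $\theta$ at $\xi$. Let
$\gamma\subset\Theta$ be an $F$-orbit of size $d$ and let
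$\xi\in\F_q^\times$. Then $\gamma(\xi):=\langle\theta,\xi\rangle_d$
does not depend on $\theta\in\gamma$. The norm of $\xi$ from
$\F_{q^{de}}$ to $\F_{q^d}$ is $\xi^e$, so
\begin{equation}\label{norm}
\langle\theta,\xi\rangle_{de}=\gamma(\xi)^e\qquad(\theta\in\gamma).
\end{equation}

We need two classical facts. Given $n=m_1+\dots+m_l$ and
$\theta_i\in\Theta_{m_i}$, consider the maximal torus
$\TT=\prod_i\F_{q^{m_i}}^\times$ of $G_n$ and its character
$\vartheta=\theta_1\otimes\dots\otimes\theta_l$. The associated
\emph{basic character} is $B=(-1)^{n-l}R_\TT(\vartheta)$, where
$R_\TT(\vartheta)$ is the Deligne--Lusztig character.

\begin{enumerate}
\item[(1)] Take one set of variables for each orbit $\gamma$, and
expand the product of Schur functions
$\prod_\gamma s_{\Lambda(\gamma)'}(\gamma)$ in the power sums
$p_e(\gamma)$; the prime denotes transposition. Replace each monomial
$\prod_ip_{e_i}(\gamma_i)$ by the basic character with
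$m_i=e_i|\gamma_i|$ and $\theta_i\in\gamma_i$. The result is
$\chi_\Lambda$. This is Green's construction~\cite{Gr},
\cite[Chapter IV]{Ma}; for this form see~\cite[Theorem 3.2]{LS}.

\item[(2)] We have $B\cdot\St=\Ind_\TT^{G_n}\vartheta$, where $\St$ is
the Steinberg character~\cite[Proposition 7.3]{DL}. At a diagonal
matrix with eigenvalue multiplicities $\nu=(\nu_j)$, the value of $\St$
is $q^{b(\nu)}$, where
$b(\nu):=\sum_j\binom{\nu_j}2$~\cite[Theorem 6.5.9]{Ca}.
\end{enumerate}

Let $S_\lambda(t,\x)$ be the image of $s_{\lambda'}$ under the
homomorphism $p_e\mapsto p_e(\x)/(t^e-1)$. If the variables $\x=(x_j)$
and the elements $\xi=(\xi_j)$ of $\F_q^\times$ have the same index
set, we write $\gamma(\xi)\x^d$ for the family $(\gamma(\xi_j)x_j^d)_j$.

\begin{lemma}\label{value}
Let $g\in G_n$ be a diagonal matrix whose distinct eigenvalues $\xi_j$
have multiplicities $\nu_j$. Then
$$
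\frac{q^{b(\nu)}\chi_\Lambda(g)}{|\Cent(g)|}=[\x^\nu]
\prod_{\gamma\in\Theta/F}
S_{\Lambda(\gamma)}\big(q^{|\gamma|},\gamma(\xi)\x^{|\gamma|}\big).
$$
\end{lemma}

\begin{proof}
An element $\tau=(\tau_i)\in\TT$ is conjugate to $g$ if and only if
each $\tau_i$ is one of the $\xi_j$ and
$\sum_{i:\,\tau_i=\xi_j}m_i=\nu_j$ for all $j$. So (2) and the formula
for an induced character give
$$
\frac{q^{b(\nu)}B(g)}{|\Cent(g)|}
=\frac1{|\TT|}\sum_{\tau\in\TT,\ \tau\sim g}\vartheta(\tau)
=[\x^\nu]\prod_{i=1}^l
\frac{\sum_j\langle\theta_i,\xi_j\rangle_{m_i}\,x_j^{m_i}}{q^{m_i}-1}.
$$
If $\theta_i\in\gamma$, $|\gamma|=d$ and $m_i=de$, then
by~\eqref{norm} the $i$-th factor is
$p_e(\gamma(\xi)\x^d)/(q^{de}-1)$. The lemma follows from (1) by
linearity.
\end{proof}

\subsection{The Cauchy function at $zw=1$}

Return to the notation of \S\ref{introB}, with
$\x=(\x_1,\dots,\x_k)$. Setting a variable to zero commutes with
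$\Log$, so we keep just one variable $x_{ij}$ for each eigenvalue
$\xi_{ij}$. Define
$$
\Phi(t,\x):=\sum_{\lambda\in\calP}D_\lambda(t)^{\varrho+k}
\prod_{i=1}^kS_\lambda(t,\x_i),\qquad
\sum_\nu L_\nu(t)\,\x^\nu:=\Log\Phi(t,\x).
$$
Each monomial of $\Phi$ has the same degree in all the $\x_i$. Hence
$L_\nu=0$ unless $|\nu^1|=\dots=|\nu^k|>0$. Put also
$$
c:=(\varrho+k)\binom n2-\sum_ib(\mu^i)
=\frac{d_\mu}2-1-\frac{\varrho n}2 .
$$

\begin{lemma}\label{special}
We have
$$
\frac{t^{d_\mu/2}}{t-1}\,\HH_\mu\Big(\sqrt t,\frac1{\sqrt t}\Big)
=t^c(t-1)L_\mu(t).
$$
\end{lemma}

\begin{proof}
At $(z,w)=(\sqrt t,1/\sqrt t)$, a box with leg length $l$ and hook
length $h$ contributes $t^{-\varrho(l+1/2)}(t^h-1)^\varrho$ to
$\calH_{r,\lambda}$. The leg lengths add up to $n(\lambda)$, so
$\calH_{r,\lambda}$ becomes
$t^{-\varrho|\lambda|/2}D_\lambda(t)^\varrho$.

By definition~\cite{GH}, $\tilde H_\lambda(\x_i;t,1/t)$ is obtained
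from $t^{-n(\lambda)}J_\lambda(\x_i;t,t)$ by the substitution
$p_e\mapsto p_e/(1-t^e)$. Here $J_\lambda$ is Macdonald's integral
form, and
$J_\lambda(\x_i;t,t)=s_\lambda(\x_i)\prod(1-t^h)$~\cite[VI, \S8]{Ma}.
Since $p_e\mapsto-p_e$ sends $s_\lambda$ to
$(-1)^{|\lambda|}s_{\lambda'}$, we get
$\tilde H_\lambda(\x_i;t,1/t)=D_\lambda(t)S_\lambda(t,\x_i)$.

Thus $\Omega(\sqrt t,1/\sqrt t)$ is obtained from $\Phi$ by
$\x_1\mapsto t^{-\varrho/2}\x_1$. This substitution and the
specialization of $(z,w)$ both commute with the $\psi_e$, and hence
with $\Log$. So
$\HH_\mu(\sqrt t,1/\sqrt t)=t^{-1-\varrho n/2}(t-1)^2L_\mu(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{proofB}

\begin{proposition}\label{general}
Let $\calC$ be any tuple of $k\geq1$ semisimple classes with
eigenvalues in $\F_q$. Then
$$
|\calM_\calC(\F_q)|=q^c\,[\x^\mu]
\Exp\Big((t-1)\sum_{\nu:\ \xi^\nu=1}L_\nu(t)\,\x^\nu\Big)\Big|_{t=q}.
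$$
\end{proposition}

\begin{proof}
Insert~\eqref{degree} and Lemma~\ref{value} into
Proposition~\ref{mass}. The polynomial attached to $\Lambda$ is
homogeneous of degree $|\Lambda|$ in each $\x_i$, so we may sum over
colorings of all sizes before taking the coefficient of $\x^\mu$. This
gives
$$
|\calM_\calC(\F_q)|=q^c\,[\x^\mu]\prod_{\gamma\in\Theta/F}f_\gamma,
\qquad f_\gamma=\Phi\big(q^{|\gamma|},\gamma(\xi)\x^{|\gamma|}\big).
$$
By~\eqref{defLog}, if $|\gamma|=d$ then
$$
\log f_\gamma=\sum_{e\geq1}\frac1e\sum_\nu
\gamma(\xi^\nu)^e\,L_\nu(q^{de})\,\x^{de\nu}.
$$
In view of~\eqref{norm}, this is~\eqref{local} for $Y=\Theta$ and
$u_m(\theta)=\sum_\nu\langle\theta,\xi^\nu\rangle_mL_\nu(q^m)\x^{m\nu}$.
The sum of $\langle\theta,\xi^\nu\rangle_m$ over $\theta\in\Theta_m$ is
$q^m-1$ if $\xi^\nu=1$, and is $0$ otherwise. So Lemma~\ref{euler}
gives
$$
\log\prod_\gamma f_\gamma=\sum_{m\geq1}\frac1m\,(q^m-1)
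\sum_{\nu:\ \xi^\nu=1}L_\nu(q^m)\,\x^{m\nu},
$$
which is the assertion.
\end{proof}

Now let $\calC$ be generic. Only the terms with $\nu\leq\mu$ affect the
coefficient of $\x^\mu$ in Proposition~\ref{general}. If such a term
has $L_\nu\neq0$ and $\xi^\nu=1$, genericity forces $\nu=\mu$. Since
$\xi^\mu=1$, we obtain
\begin{equation}\label{final}
|\calM_\calC(\F_q)|=q^c(q-1)L_\mu(q).
\end{equation}
The same holds over every finite extension of $\F_q$, so $\calM_\calC$
has rational count. Lemma~\ref{special} and Proposition~\ref{count}
complete the proof of Theorem~\ref{thmB}. \qed

\begin{remark}
For $r=k=1$ we have $\Phi=\sum_\lambda S_\lambda$. The identity
$\sum_\lambda s_\lambda=\Exp(s_{(1)}+s_{(1,1)})$
of~\cite[I.5, Example 4]{Ma} gives $\Log\Phi=S_{(1)}+S_{(2)}$.
So~\eqref{final} equals
$$
1,\qquad\frac1{q(q^2-1)},\qquad\frac1{q-1}
$$
for $\mu=(1)$, $(2)$, $(1,1)$ respectively, and vanishes for $n>2$.
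This agrees with the direct description of these stacks
in~\cite[\S4.2]{LRV}.
\end{remark}

\end{document}
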